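\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The transparent media equation with measure data]{Measure data, uniqueness and continuity for the elliptic nonlinear transparent media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
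We deal with the problem
$$
\begin{cases}
-\dive\left(|u|^m\frac{Du}{|Du|}\right)=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
$$
for $m>0$, on a bounded Lipschitz domain of $\R^N$. We show that it has a solution for every finite measure $\mu$. If $\mu\ge0$, then $u^m$ obeys two-sided pointwise bounds in terms of the fractional maximal function of $\mu$. For nonnegative data, the solution is unique if $\mu\in L^1$, continuous if $\mu\in L^N$, and locally H\"older continuous if $\mu\in L^q$ with $q>N$. We also exhibit a bounded sign-changing datum for which every solution jumps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ ($N\ge2$) be a bounded connected open set with Lipschitz boundary, and let $m>0$. We are concerned with the problem
\begin{equation}\label{prob}
\begin{cases}
\displaystyle-\dive\left(|u|^m\frac{Du}{|Du|}\right)=\mu & \text{in }\Omega,\\
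u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mu$ is a finite Radon measure on $\Omega$.

\medskip

For $m=0$ the operator is the $1$-Laplacian $\Delta_1$, and solvability requires a small datum. Indeed, the solutions of
\begin{equation}\label{plap}
-\Delta_pU_p=f\ \text{ in }\Omega,\qquad U_p\in W^{1,p}_0(\Omega),
\end{equation}
vanish in the limit $p\to1^+$ for small $f$, and diverge for large $f$ (\cite{K,CT,MST}). For $m>0$, in presence of the absorption term $u$, existence and uniqueness for bounded nonnegative data are due to Giacomelli, Moll and Petitta \cite{GMP}, where the link with the relativistic heat equation is also described.

The work closest to ours is that of Balducci, Oliva, Petitta and Stapenhorst \cite{BOPS}, who removed the absorption. They prove that \eqref{prob} has a bounded solution without jump part for any nonnegative datum in $L^{N,\infty}(\Omega)$ (\cite[Theorem 3.3]{BOPS}), and they state the same for data of any sign (\cite[Theorem 6.3]{BOPS}). Uniqueness, continuity and less summable data are not treated there. For other $1$-Laplace equations with singular gradient terms see \cite{GOP,Bal,MOP}.

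\medskip

A second line of work comes from geometry. If $u>0$, then $\ell=-m\log u$ formally solves
$$
-\Delta_1\ell+|D\ell|=-e^{\ell}\mu .
$$
Where $\mu=0$, this is the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}, which Moser \cite{Mo} obtained as a limit of $p$-harmonic functions (see \cite{CMS} for a $BV$ version). The boundary condition in \eqref{prob} corresponds to the outer obstacle condition of Xu \cite{X}. Chen and Lien \cite{CL} recently proved that bounded $BV$ solutions of the homogeneous equation are locally Lipschitz. Existence and comparison for $-\Delta_1\ell+|D\ell|=f\ge0$ can be found in \cite{MS} and, for $L^1$ data, in \cite{LS}. In our case the source has the opposite sign and depends on the unknown.

\medskip

Our aim is to solve \eqref{prob} for arbitrary measures and to describe all of its solutions. For $\mu\ge0$ we prove (Theorem \ref{main}) that a solution exists, and that every solution satisfies
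$$
c_N\sup_{0<r<\dist(x,\partial\Omega)/4}\frac{\mu(B_r(x))}{r^{N-1}}\ \le\ u(x)^m\ \le\ C_N\sup_{r>0}\frac{\mu(B_r(x))}{r^{N-1}} .
$$
This is the counterpart at $p=1$ of the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. We characterize the nonnegative data with bounded solutions. We also prove a comparison principle, which gives uniqueness whenever $0\le\mu\ll\HH$, and interior continuity and H\"older estimates. In particular, the solution of \cite[Theorem 3.3]{BOPS} is unique. It is continuous if the datum is in $L^N(\Omega)$, and may be discontinuous for data in $L^{N,\infty}(\Omega)$.

Existence and the upper bound persist for signed measures, but the absence of jumps does not. We construct a bounded datum for which every solution jumps from $-1$ to $1$ across a disc. Hence \cite[Theorem 6.3]{BOPS} does not hold as stated (we always refer to the arXiv version). Theorem \ref{signed} provides a substitute, in which it is $|u|$ that has no jumps.

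\medskip

Our strategy is to encode the equation and the boundary condition in a single inequality on the level sets of $u$. This inequality is stable under weak convergence of the data, and we obtain it from \eqref{plap} through Moser's idea of looking at $U_p^{p-1}$. It leads to the pointwise bounds, which in turn control the measures generated by the truncations of $u$. Comparison is then proved with a pair of test functions depending on the ratio of two solutions. The same pair, applied to a solution and to a small deformation of it, gives continuity.

\medskip

The paper is organized as follows. Section \ref{s2} collects the tools we need, and Section \ref{s3} contains the notion of solution and the main result. Existence and the upper bound are proved in Section \ref{s4}, and the rest of the main result in Section \ref{s5}. Section \ref{s6} deals with signed data, and Section \ref{s7} with examples.

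\section{Preliminary tools}\label{s2}

\subsection{Basic notation}
We set $1^*=\frac N{N-1}$, $T_a^b(s)=\max(\min(s,b),a)$ and $T_k=T_{-k}^k$. Positive and negative parts of functions and measures carry the subscripts $\pm$. Functions, fields and measures on $\Omega$ are extended by zero to $\R^N$ when needed, and $P(E)$ is the perimeter of $E$ in $\R^N$. The space of finite signed Radon measures is $\mathcal M(\Omega)$. For $0\le\mu\in\mathcal M(\Omega)$ let
$$
M_1\mu(x):=\sup_{r>0}r^{1-N}\mu(B_r(x))\le\int_\Omega|x-y|^{1-N}\,d\mu(y).
$$
This function is finite $\HH$-a.e.\ (\cite[Theorem 2.56]{AFP}), and it is bounded if $\mu\in L^{N,\infty}(\Omega)$. Given $u$, we always write
$$
v:=|u|^m\sgn u,\qquad E_t:=\{v>t\}\quad(t>0).
$$

\subsection{$BV$ functions}
We follow \cite{AFP}. For $g\in BV(\Omega)$, $J_g$ is the jump set and $g^\pm$ are the traces on an oriented countably $\HH$-rectifiable set. We orient $J_g$ so that $g^-<g^+$. When integrating against measures that vanish on $\HH$-null sets, $g$ stands for its precise representative $g^*$ in $\Omega$ and for its trace on $\partial\Omega$. The space $DBV(\Omega)$ consists of those $g\in BV(\Omega)$ with $\HH(J_g)=0$. A bounded function $u$ is in $DTBV(\Omega)$ if $T_a^\infty(\pm u)\in DBV(\Omega)$ for all $a>0$.

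We will use the Meyers--Ziemer inequality (\cite[Theorem 5.12.4]{Z}): if $\lambda\ge0$ satisfies $\lambda(B_r(x))\le Lr^{N-1}$ for all balls, then
\begin{equation}\label{MZ}
\int_{\R^N}|g|\,d\lambda\le C_NL\int_{\R^N}|Dg|\qquad\text{for all }g\in BV(\R^N).
\end{equation}
We also need De Giorgi's density estimate in the following form.

\begin{lemma}\label{density}
Let $F$ have finite perimeter in $B_R(x)$ and density $1$ at $x$. Assume that $\int\varphi|D\chi_F|\le K\int_F|\nabla\varphi|$ for all Lipschitz $\varphi\ge0$ with compact support in $B_R(x)$. Then $|F\cap B_r(x)|\ge(K+1)^{-N}|B_r|$ for $r\le R$.
\end{lemma}
\begin{proof}
Let $V(r)=|F\cap B_r(x)|>0$. Radial cut-off functions give $|D\chi_F|(B_r(x))\le KV'(r)$ for a.e.\ $r$. Hence $N|B_1|^{1/N}V^{1-1/N}\le P(F\cap B_r(x))\le(K+1)V'$, and we integrate.
\end{proof}

\subsection{Divergence-measure fields}
Let $\DM(\Omega)$ be the space of bounded fields $\xi$ with $\dive\xi\in\mathcal M(\Omega)$. The following facts come from \cite{A,CF,ACM,CDC}; see also \cite[Section 2]{BOPS}. Let $\xi\in\DM(\Omega)$ and $g\in BV(\Omega)\cap L^\infty(\Omega)$. Then $\dive\xi\ll\HH$, $g\xi\in\DM(\Omega)$, and the pairing
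$$
(\xi,Dg):=\dive(g\xi)-g^*\dive\xi
$$
satisfies $|(\xi,Dg)|\le\|\xi\|_\infty|Dg|$ in $\Omega$. The outer normal trace on $\partial\Omega$ satisfies $|[\xi,\nu]|\le\|\xi\|_\infty$ and $[g\xi,\nu]=g[\xi,\nu]$, and
\begin{equation}\label{green}
-\int_\Omega g\,\dive\xi=\int_\Omega(\xi,Dg)-\int_{\partial\Omega}g\,[\xi,\nu]\,d\HH .
\end{equation}
On an oriented countably $\HH$-rectifiable set $\Sigma\subset\Omega$ there are two normal traces $\xi^\pm$, bounded by $\|\xi\|_\infty$, with $(g\xi)^\pm=g^\pm\xi^\pm$ and
\begin{equation}\label{jump}
(\dive\xi)\res\Sigma=(\xi^+-\xi^-)\,\HH\res\Sigma .
\end{equation}
Applying the product rules to $\xi/(g+\varepsilon)$ and letting $\varepsilon\to0$, one finds that
\begin{equation}\label{tracebound}
|\xi|\le g\ \text{ a.e.}\quad\Longrightarrow\quad|\xi^\pm|\le g^\pm\ \text{ on }\Sigma,\qquad|[\xi,\nu]|\le g\ \text{ on }\partial\Omega .
\end{equation}

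\begin{lemma}\label{chain}
Let $\xi\in\DM(\Omega)$, let $X,Y\in DBV(\Omega)$ take values in $[a,k]\subset(0,\infty)$, and let $\phi\in C^1([a,k]^2)$. Then
$$
(\xi,D\phi(X,Y))=\partial_1\phi(X,Y)\,(\xi,DX)+\partial_2\phi(X,Y)\,(\xi,DY).
$$
If $|\xi|\le X$ a.e., then $|(\xi,DY)|\le X|DY|$.
\end{lemma}
\begin{proof}
For bounded $DBV$ functions, \cite[Lemma 2.6]{GMP} states that $(\xi,D(XY))=X(\xi,DY)+Y(\xi,DX)$ and $(X\xi,DY)=X(\xi,DY)$. The first identity gives the chain rule for polynomials, and the general case follows by approximation in $C^1$. The second one, applied to $\xi/X$, gives the bound.
\end{proof}

\section{Statement of the main result for nonnegative data}\label{s3}

We define solutions for data of any sign, since this will be needed in Section \ref{s6}.

\begin{defin}\label{def}
Let $\mu\in\mathcal M(\Omega)$. A measurable function $u$ is a \emph{solution} to \eqref{prob} if $v\in L^1(\Omega)$, the sets $\{\pm v>t\}$ have finite perimeter for all $t>0$, and there is a field $w$ with $\|w\|_{L^\infty(\Omega)^N}\le1$ such that $z:=|u|^mw$ satisfies
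\begin{equation}\label{eq}
-\dive z=\mu\quad\text{in }\mathcal D'(\Omega)
\end{equation}
and, for all $t>0$ and $0\le\varphi\in C^1_c(\R^N)$,
\begin{equation}\label{level}
t\int_{\R^N}\varphi\,|D\chi_{\{\pm v>t\}}|\ \pm\int_{\{\pm v>t\}}z\cdot\nabla\varphi\ \le\int_\Omega\varphi\,d\mu_\pm .
\end{equation}
\end{defin}

\begin{remark}\label{remdef}
Inequality \eqref{level} says that the flux leaving $E_t$ is at least $t$ per unit area, also along $\partial\Omega$. By mollification, Lipschitz test functions are allowed in \eqref{eq} and \eqref{level}.

In \cite[Definitions 3.1 and 6.1]{BOPS}, where $\mu\in L^{N,\infty}(\Omega)$, one asks instead of \eqref{level} that $u$ be bounded, $u\in DTBV(\Omega)$, $z\in\DM(\Omega)$, and
\begin{gather}
(\pm z,DT_a^\infty(\pm u))=\tfrac1{m+1}\,|DT_a^\infty(\pm u)^{m+1}|\quad\text{for a.e.\ }a>0,\label{B1}\\
[z,\nu]=-v\quad\HH\text{-a.e.\ on }\partial\Omega\cap\{u\ne0\}.\label{B2}
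\end{gather}
Such functions are solutions in our sense (Lemma \ref{converse}). For nonnegative data in $L^{N,\infty}(\Omega)$ the two notions coincide, by (i) and (iii) below.
\end{remark}

\begin{theorem}\label{main}
Let $m>0$ and $0\le\mu\in\mathcal M(\Omega)$. Then \eqref{prob} has a solution. Every solution $u$ is nonnegative and has the following properties.
\begin{enumerate}
\item[(i)] For every $k>0$ one has $T_k(u)\in DTBV(\Omega)$ and $T_k(u)^mw\in\DM(\Omega)$, and this pair satisfies \eqref{B1} and \eqref{B2}.
\item[(ii)] There are $c_0,C_0>0$, depending only on $N$, such that for a.e.\ $x\in\Omega$
\begin{equation}\label{twosided}
c_0\sup_{0<r<\dist(x,\partial\Omega)/4}r^{1-N}\mu(B_r(x))\le u(x)^m\le C_0\,M_1\mu(x).
\end{equation}
If $\mu\ne0$, then $u$ is locally bounded away from zero in $\Omega$.
\item[(iii)] $u\in L^\infty(\Omega)$ if and only if $M_1\mu$ is bounded.
\item[(iv)] If $\mu\ll\HH$, in particular if $\mu\in L^1(\Omega)$, then $u$ is the only solution. Moreover, $u\le\widetilde u$ a.e.\ for every solution $\widetilde u$ with datum $\widetilde\mu\in\mathcal M(\Omega)$, $\widetilde\mu\ge\mu$.
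\item[(v)] Let $\omega(r):=\sup\{\rho^{1-N}\mu(B_\rho(x)):x\in\R^N,\ 0<\rho\le r\}$. If $\omega(r)\to0$ as $r\to0$, then $u\in C(\Omega)$. If $\omega(r)\le Kr^\alpha$ with $K,\alpha>0$, then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ for all $0<\gamma<\frac{\alpha}{2(1+\alpha)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{summ}
By \eqref{twosided} and the classical estimates for Riesz potentials, $u^m\in L^{1^*,\infty}(\Omega)$ for every $\mu$, and $u^m\in L^{\frac{Nq}{N-q}}(\Omega)$ if $\mu\in L^q(\Omega)$ with $1<q<N$. By H\"older's inequality, the first part of (v) applies to $\mu\in L^N(\Omega)$, and the second to $\mu\in L^q(\Omega)$, $q>N$, with $\alpha=1-N/q$.

We do not know whether uniqueness holds for nonnegative measures that charge $\HH$-null sets, and we do not claim that the H\"older exponent is optimal.
\end{remark}

Uniqueness also identifies the profile with which the solutions of \eqref{plap} vanish or blow up. For $f=1$, the limit of $\|U_p\|_\infty^{p-1}$ was computed in \cite{BE}.

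\begin{corollary}\label{corp}
Let $0\le f\in L^{N,\infty}(\Omega)$ and let $u$ solve \eqref{prob} with $\mu=f$. Then $U_p^{p-1}\to u^m$ in $L^1(\Omega)$ as $p\to1^+$.
\end{corollary}

\section{Approximating problems and basic estimates}\label{s4}

In this section $\mu\in\mathcal M(\Omega)$ may change sign.

\subsection{Existence of a solution}
Let $1<p_n\le\frac32$ with $p_n\to1$. Choose nonnegative $f_n',f_n''\in L^{N,\infty}(\Omega)$ such that $\int_\Omega f'_n\varphi\to\int_\Omega\varphi\,d\mu_+$ and $\int_\Omega f''_n\varphi\to\int_\Omega\varphi\,d\mu_-$ for all $\varphi\in C(\overline\Omega)$. For instance, one may restrict to $\Omega$ the mollifications of $\mu_\pm$. Let $U_n$ solve \eqref{plap} with $p=p_n$ and $f=f_n'-f_n''$, and set
$$
v_n=|U_n|^{p_n-1}\sgn U_n,\qquad z_n=|\nabla U_n|^{p_n-2}\nabla U_n .
$$

\begin{lemma}\label{exist}
Up to a subsequence, $v_n\to v$ in $L^1(\Omega)$, where $u=|v|^{1/m}\sgn v$ is a solution to \eqref{prob}.
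\end{lemma}
\begin{proof}
Write $p=p_n$ and $p'=\frac p{p-1}$, and let $A>0$ bound $\|f_n'+f_n''\|_{L^1(\Omega)}$.

\smallskip
{\bf Step 1.} Testing with $T_k(U_n)$, where $k=t^{p'-1}$, gives
\begin{equation}\label{energy}
\int_{\{|v_n|\le t\}}|z_n|^{p'}=\int_\Omega|\nabla T_k(U_n)|^p\le At^{p'-1}.
\end{equation}
The Sobolev constants are bounded for $1<p\le\frac32$, so $t\,|\{|v_n|>t\}|^{1-p/N}\le C$. As $|\Omega|<\infty$, we get $|\{|v_n|>t\}|\le Ct^{-1^*}$. Fix $\theta\in(1/1^*,1)$. For $s\ge1$, \eqref{energy} with $t=s^\theta$ yields
$$
|\{|z_n|>s\}|\le Cs^{-\theta1^*}+As^{-(1-\theta)p'}.
$$
Hence, for large $n$, both $v_n$ and $z_n$ are bounded in $L^r$ for some $r>1$. Along a subsequence $z_n\rightharpoonup z$ in $L^r(\Omega)^N$, and \eqref{eq} holds.

\smallskip
{\bf Step 2.} For $0<t<s$ let $h=(T_t^s-t)/(s-t)$. Then $h(v_n)\in W_0^{1,p}(\Omega)$, and
$$
\nabla h(v_n)=\frac{p-1}{s-t}\,v_n\frac{\nabla U_n}{U_n}\,\chi_{\{t<v_n<s\}} .
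$$
At a point of $\{t<v_n<s\}$, either $|\nabla U_n|\ge U_n$, and then $|z_n|\ge t$, or $|\nabla h(v_n)|\le(p-1)s/(s-t)$. In both cases
$$
z_n\cdot\nabla h(v_n)=|z_n||\nabla h(v_n)|\ge t|\nabla h(v_n)|-C_{t,s}(p-1).
$$
Testing with $h(v_n)\varphi$, where $0\le\varphi\in C^1_c(\R^N)$, we obtain
\begin{equation}\label{approx}
t\int_{\R^N}\varphi|\nabla h(v_n)|+\int_\Omega h(v_n)\,z_n\cdot\nabla\varphi\le\int_\Omega f_n'\varphi+C_{t,s,\varphi}(p-1).
\end{equation}
The same holds for $-v_n$, $-z_n$, $f_n''$. Choosing $\varphi=1$ on $\overline\Omega$, we see that $T_{1/j}^j(\pm v_n)$ is bounded in $BV(\Omega)$ for each $j\ge2$. By compactness, a diagonal argument and Step 1, a subsequence of $v_n$ converges to some $v$, a.e.\ and in $L^1(\Omega)$. We let $n\to\infty$ and then $s\downarrow t$ in \eqref{approx}. Lower semicontinuity of the total variation gives the finiteness of the perimeters and \eqref{level}.

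\smallskip
{\bf Step 3.} Let $t>0$ satisfy $|\{|v|=t\}|=0$ and let $F\subset\Omega\cap\{|v|\le t\}$ be measurable. Then $z_n\chi_{\{|v_n|\le t\}}\rightharpoonup z$ in $L^1(F)^N$. By \eqref{energy},
$$
\int_F|z|\le\liminf_{n\to\infty}\,(At^{p'-1})^{1/p'}|F|^{1/p}=t|F| .
$$
Thus $|z|\le t$ a.e.\ on $\{|v|\le t\}$ for a dense set of $t$, that is, $|z|\le|v|$. We take $w=z/|v|$ where $v\neq0$, and $w=0$ elsewhere.
\end{proof}

\subsection{The pointwise estimate from above}

\begin{lemma}\label{upper}
Every solution satisfies $v_\pm\le C_0M_1\mu_\pm$ a.e., with $C_0=C_0(N)$.
\end{lemma}
\begin{proof}
By symmetry we consider $v_+$. Let $x$ be a Lebesgue point of $v$ with $M:=M_1\mu_+(x)<\infty$. All balls are centered at $x$. Fix $t>0$ and put $I(r)=\fint_{B_r}v\chi_{E_t}$. Take $\chi_{B_r}\le\varphi\le\chi_{B_{2r}}$ with $|\nabla\varphi|\le1/r$. For $s\ge t$, the Sobolev inequality for $\varphi\chi_{E_s}$ and \eqref{level} give
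$$
s\,|E_s\cap B_r|^{1/1^*}\le C\Big(\frac1r\int_{E_s\cap B_{2r}}v+\mu_+(B_{2r})\Big)\le Cr^{N-1}\big(I(2r)+M\big).
$$
Since $|B_r|I(r)=t|E_t\cap B_r|+\int_t^\infty|E_s\cap B_r|\,ds$, it follows that
$$
\frac{I(r)}t\le C_*\Big(\frac{I(2r)+M}t\Big)^{1^*},\qquad C_*=C_*(N).
$$
Choose $\delta=\delta(N)\in(0,1)$ with $C_*(2\delta)^{1^*}\le\delta$, and let $t>M/\delta$. Then $I(2r)\le\delta t$ implies $I(r)\le\delta t$. Since $v\in L^1(\R^N)$, the inequality $I(r)\le\delta t$ holds for all large $r$, and hence for all $r$. Therefore $\fint_{B_r}v_+\le2t$ for all $r$, and $v_+(x)\le2M/\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Throughout this section $\mu\ge0$, and $u$ is any solution. Taking the lower sign and $\varphi=1$ on $\overline\Omega$ in \eqref{level}, we get $P(\{v<-t\})=0$ for all $t>0$. So $v\ge0$. With the upper sign, \eqref{level} says that $\sigma_t:=\dive(z\chi_{E_t})+\mu$ is a measure on $\R^N$, supported in $\overline\Omega$, with
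\begin{equation}\label{sigma}
\sigma_t\ge t|D\chi_{E_t}|,\qquad\sigma_t(\R^N)=\mu(\Omega),\qquad\sigma_t=-\dive(z\chi_{\{v\le t\}})\ \text{ in }\Omega .
\end{equation}

\subsection{The pointwise estimate from below}
We adapt the classical proof of the weak Harnack inequality, based on the logarithm and on the John--Nirenberg inequality.

\begin{lemma}\label{lower}
If $x$ is a Lebesgue point of $v$ and $B_{2r}(x)\subset\Omega$, then $\fint_{B_r(x)}v\le C_Nv(x)$.
\end{lemma}
\begin{proof}
By \eqref{sigma}, for Lipschitz $\varphi\ge0$ with compact support in $\Omega$,
\begin{equation}\label{super}
s\int\varphi|D\chi_{E_s}|\le\int_{\{v\le s\}}v|\nabla\varphi|\qquad\text{for all }s>0 .
\end{equation}
This inequality is invariant under translations and dilations, so we assume $x=0$ and $r=1$. Let $t>v(0)$. Lemma \ref{density} with $K=1$ gives
\begin{equation}\label{fat}
|\{v\le t\}\cap B_\rho|\ge2^{-N}|B_\rho|\qquad\text{for }\rho\le2 .
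\end{equation}
Let $\ell=\log\max(v/t,1)$. By the coarea formula and \eqref{super},
$$
\int\varphi|D\ell|\le\int_t^\infty\frac1{s^2}\int_{\{v\le s\}}v|\nabla\varphi|\,dx\,ds\le\int|\nabla\varphi| .
$$
Thus, whatever the value of $t>0$,
\begin{equation}\label{log}
|D\ell|(B)\le P(B)\qquad\text{for every ball }B\subset\Omega .
\end{equation}
By Poincar\'e's inequality, the $BMO$ seminorm of $\ell$ in $B_2$ is at most $C_N$. By \eqref{fat}, the same is true of its mean on $B_{3/2}$. The John--Nirenberg inequality then provides $b=b(N)>0$ such that
$$
|E_s\cap B_{3/2}|\le C(t/s)^b\qquad\text{for }s\ge t .
$$
Let $J(\rho)=\int_{B_\rho}v$ and $1\le\rho<\rho'\le\frac32$. The relative isoperimetric inequality, \eqref{fat} and \eqref{super} give
$$
|E_s\cap B_\rho|\le C\big(|D\chi_{E_s}|(B_\rho)\big)^{1^*}\le C\Big(\frac{J(\rho')}{s(\rho'-\rho)}\Big)^{1^*}\qquad\text{for }s\ge t.
$$
We take the geometric mean of the last two bounds, with a fixed weight in $(1/1^*,1)$ on the second one. This yields $q>1$ and $\eta\in(0,1)$, depending on $N$, such that
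$$
|E_s\cap B_\rho|\le C(H/s)^q\ \text{ for }s\ge t,\qquad H:=t^\eta\Big(\frac{J(\rho')}{\rho'-\rho}\Big)^{1-\eta}.
$$
Integrating in $s$ and using Young's inequality,
$$
J(\rho)\le C(t+H)\le\tfrac12J(\rho')+Ct\,(\rho'-\rho)^{-(1-\eta)/\eta}.
$$
The standard iteration lemma (\cite[Lemma 6.1]{Giu}) absorbs the first term and gives $J(1)\le Ct$. Finally, let $t\downarrow v(0)$.
\end{proof}

\subsection{The truncated fields and the boundary condition}
For $k>0$ we set
$$
z_k:=T_k(v)\,w=\int_k^\infty z\chi_{\{v\le t\}}\,\frac{k\,dt}{t^2}.
$$
By \eqref{sigma}, $z_k\in\DM(\Omega)$ and
\begin{equation}\label{muk}
\mu_k:=-\dive z_k=\int_k^\infty(\sigma_t\res\Omega)\,\frac{k\,dt}{t^2}\ge0,\qquad\mu_k(\Omega)\le\mu(\Omega).
\end{equation}
Since $P(E_t)\le\mu(\Omega)/t$, the coarea formula gives $T_a^k(v)\in BV(\Omega)$ for $0<a<k$. The traces of these functions are the truncations of a single function $v^\Omega:\partial\Omega\to[0,\infty]$. For all but countably many $t$, the trace of $\chi_{E_t}$ is $\chi_{\{v^\Omega>t\}}$, so that
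\begin{equation}\label{bdry}
|D\chi_{E_t}|\res\partial\Omega=\HH\res\{v^\Omega>t\}.
\end{equation}
In particular $v^\Omega$ is finite $\HH$-a.e. The first step of the next proof is a level set version of an argument in \cite{GMP}.

\begin{lemma}\label{structure}
Let $0<a<k$ and $g=T_a^k(v)$. Then $g\in DBV(\Omega)$, and
\begin{equation}\label{calib}
(z_k,Dg)=g|Dg|\ \text{ in }\Omega,\qquad[z_k,\nu]=-T_k(v^\Omega)\ \text{ on }\partial\Omega .
\end{equation}
Moreover, for all but countably many $t\in(a,k)$,
\begin{equation}\label{calibset}
(z_k,D\chi_{E_t})\ge t|D\chi_{E_t}|\quad\text{in }\Omega .
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $t\in(a,k)$ and $\Sigma=\{x\in J_g:g^-<t<g^+\}$. On $\Sigma$ the function $\chi_{E_t}$ jumps from $0$ to $1$. The field $\xi=z\chi_{\{v\le t\}}\in\DM(\Omega)$ satisfies $|\xi|\le g(1-\chi_{E_t})$. By \eqref{tracebound}, $\xi^+=0$ and $|\xi^-|\le g^-<t$ on $\Sigma$. On the other hand, \eqref{sigma} and \eqref{jump} give
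$$
t\,\HH\res\Sigma\le\sigma_t\res\Sigma=\xi^-\,\HH\res\Sigma .
$$
Hence $\HH(\Sigma)=0$. Letting $t$ vary among the rationals, we get $g\in DBV(\Omega)$.

\smallskip
{\bf Step 2.} For $t\in(a,k)$ we have $z\chi_{\{v\le t\}}=(1-\chi_{E_t})z_k$, and so
$$
\sigma_t=(1-\chi_{E_t}^*)\mu_k+(z_k,D\chi_{E_t})\quad\text{in }\Omega .
$$
By Step 1, $|D\chi_{E_t}|\res\Omega$ is concentrated on $\{g^*=t\}$, and $\chi_{E_t}^*=\chi_{\{g^*>t\}}$ $\HH$-a.e.\ outside this set. For all but countably many $t$ this set is $\mu_k$-null, and restricting the identity to it gives \eqref{calibset}. By Fubini's theorem and the coarea formula,
$$
(z_k,Dg)=\int_a^k(z_k,D\chi_{E_t})\,dt\ge\int_a^kt|D\chi_{E_t}|\,dt=g|Dg|\quad\text{in }\Omega.
$$
The opposite inequality follows from Lemma \ref{chain}, because $|z_k|\le g$.

\smallskip
{\bf Step 3.} As $s\to\infty$, $z\chi_{E_s}\to0$ in $L^1$, so $\sigma_s\to\mu$ weakly$^*$ in $\R^N$. Since $\partial\Omega$ is compact and $\mu$-null, $\sigma_s(\partial\Omega)\to0$. For $s>k$ we have $z_k=kz_s/T_k^s(v)$, whence
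\begin{equation}\label{ks}
[z_k,\nu]=\frac{k}{T_k^s(v^\Omega)}\,[z_s,\nu].
\end{equation}
Let $0<t<k<s$, with $t$ and $s$ as in \eqref{bdry}. In $\R^N$ we have $\sigma_t-\sigma_s=\dive(z_s\chi_{E_t\setminus E_s})$. By \eqref{green} and \eqref{ks}, the restriction of this measure to $\Gamma=\{t<v^\Omega\le k\}$ is $-[z_k,\nu]\HH\res\Gamma$. Using \eqref{sigma} and \eqref{bdry},
$$
(t+[z_k,\nu])\,\HH\res\Gamma\le\sigma_s\res\Gamma .
$$
Letting $s\to\infty$ and varying $t$, we get $-[z_k,\nu]\ge v^\Omega$ on $\{0<v^\Omega\le k\}$. By \eqref{tracebound}, $|[z_k,\nu]|\le T_a^k(v^\Omega)$ for every $a\in(0,k)$. Thus $[z_k,\nu]=-v^\Omega$ on $\{v^\Omega\le k\}$. Applying this with $s$ in place of $k$, \eqref{ks} gives $[z_k,\nu]=-k$ on $\{k<v^\Omega\le s\}$. As $v^\Omega$ is finite a.e., the proof is complete.
\end{proof}

Next we show that truncating $u$ changes the datum only where $M_1\mu$ is large. Potential estimates serve a similar purpose for $p$-superharmonic functions in \cite{KKT}.

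\begin{lemma}\label{local}
Let $C_1=2^{N-1}C_0$. The measures $\mu_k$ and $\mu$ agree on the Borel subsets of $\Omega\cap\{M_1\mu\le k/C_1\}$.
\end{lemma}
\begin{proof}
Let $K\neq\emptyset$ be a compact subset of this set, $d=\dist(\cdot,K)$, and $t\ge k$. If $r\ge d(x)$, then $B_r(x)$ lies in a ball of radius $2r$ centered on $K$, so that $C_0r^{1-N}\mu(B_r(x))\le k$. For a.e.\ $x\in E_t$ we have $k<v(x)\le C_0M_1\mu(x)$ by Lemma \ref{upper}. For such $x$ only the radii $r<d(x)$ matter in $M_1\mu(x)$, and therefore
$$
v(x)\le C_0\int_{B_{d(x)}(x)}|x-y|^{1-N}\,d\mu(y).
$$
If $d(x)<\delta$, the points $y$ in this integral satisfy $|x-y|<\delta$ and $0<d(y)<2\delta$. With $\varphi_\delta=(1-d/\delta)_+$, Fubini's theorem gives
$$
\Big|\int\varphi_\delta\,d(\sigma_t-\mu)\Big|\le\frac1\delta\int_{E_t\cap\{d<\delta\}}v\le C\mu(\{0<d<2\delta\}).
$$
Letting $\delta\to0$, we find $\sigma_t(K)=\mu(K)$. We conclude by \eqref{muk} and inner regularity.
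\end{proof}

\subsection{The comparison principle}
Testing two equations with two different functions is a device used for the inverse mean curvature flow in \cite{MS,CL}, after \cite[Theorem 2.2]{HI}. We use the following pair. Let $\psi,\beta_1\in C^1([0,\infty))$ be nonnegative and nondecreasing, with $\beta_1=0$ on $[0,1]$. For $X,Y>0$ put
\begin{equation}\label{pair}
\beta_2(s)=\int_0^sr\beta_1'(r)\,dr,\qquad\phi_i(X,Y)=\psi(X)\beta_i\Big(\frac XY\Big),\qquad W(X,Y)=Y\int_0^{X/Y}\beta_1(r)\,dr .
\end{equation}
Then $0\le\phi_1\le\phi_2$ and $\partial_2\phi_i\le0\le\partial_1\phi_i$. Since $\beta_2'(s)=s\beta_1'(s)$ and $s\beta_1(s)-\beta_2(s)=\int_0^s\beta_1$, we have
\begin{equation}\label{ident}
X\phi_1-Y\phi_2=\psi(X)W,\qquad X\partial_1\phi_1-Y\partial_1\phi_2=\psi'(X)W,\qquad X\partial_2\phi_1-Y\partial_2\phi_2=0 .
\end{equation}

\begin{lemma}\label{comparison}
Let $0\le\mu\le\widetilde\mu$ with $\mu\ll\HH$, and let $u,\widetilde u$ be solutions with these data. Then $u\le\widetilde u$ a.e.
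\end{lemma}
\begin{proof}
Objects associated with $\widetilde u$ carry a tilde.

\smallskip
{\bf Step 1.} By Lemma \ref{local}, $\mu_k=\mu\le\widetilde\mu=\widetilde\mu_k$ on $G_k=\Omega\cap\{M_1\widetilde\mu\le k/C_1\}$. By \eqref{muk},
$$
\varepsilon_k:=(\mu_k-\widetilde\mu_k)_+(\Omega)\le\mu_k(\Omega\setminus G_k)\le\mu(\Omega\setminus G_k).
$$
Since $M_1\widetilde\mu$ is finite $\HH$-a.e., hence $\mu$-a.e., $\varepsilon_k\to0$ as $k\to\infty$.

\smallskip
{\bf Step 2.} Fix $a>0$. For $k>a$ let $X=X_k=T_a^k(v)$ and $Y=Y_k=T_a^k(\widetilde v)$. In \eqref{pair} choose
$$
\beta_1(s)=\frac{(s-1)_+^2}{1+(s-1)_+^2},\qquad\psi(s)=\beta_1(s/a),
$$
and evaluate $\phi_i$ and $W$ at $(X,Y)$. We have $|z_k|\le X$ and $|\widetilde z_k|\le Y$. On $\partial\Omega$ we have $T_k(\widetilde v^\Omega)\le Y$, and $T_k(v^\Omega)=X$ wherever $\phi_1\ne0$. So \eqref{green}, Lemma \ref{chain} and \eqref{calib} give
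\begin{align}
\int_\Omega\phi_1\,d\mu_k&\ge\int_\Omega X\partial_1\phi_1|DX|+\int_\Omega X\partial_2\phi_1|DY|+\int_{\partial\Omega}X\phi_1\,d\HH,\label{sub}\\
\int_\Omega\phi_2\,d\widetilde\mu_k&\le\int_\Omega Y\partial_1\phi_2|DX|+\int_\Omega Y\partial_2\phi_2|DY|+\int_{\partial\Omega}Y\phi_2\,d\HH.\label{sup}
\end{align}
We subtract, using \eqref{ident} and $0\le\phi_1\le\min(1,\phi_2)$:
\begin{equation}\label{gain}
\int_\Omega\psi'(X_k)W(X_k,Y_k)|DX_k|+\int_{\partial\Omega}\psi(X_k)W(X_k,Y_k)\,d\HH\le\varepsilon_k .
\end{equation}
Both integrands are nonnegative, and they are positive exactly where $X_k>Y_k$. The first integral is nondecreasing in $k$. Indeed, for $l>k$ one has $|DX_k|=|DX_l|\res\{X_l<k\}$, and on this set the two integrands agree. Hence the first integral vanishes for every $k$. Applying Fatou's lemma to the second one, we conclude that, for every $k>a$,
\begin{equation}\label{flat}
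|DX|(\{X>Y\})=0,\qquad X\le Y\ \text{ on }\partial\Omega .
\end{equation}

\smallskip
{\bf Step 3.} By \eqref{flat}, $\phi=\beta_1(X/Y)$ has zero trace and
$$
0\le\int_\Omega\phi\,d\widetilde\mu_k=\int_\Omega(\widetilde z_k,D\phi)=-\int_\Omega\frac XY\,\beta_1'\Big(\frac XY\Big)|DY| .
$$
So $|DY|(\{X>Y\})=0$ as well. Then $D\phi=0$, and $\phi=0$. This means that $T_a^k(v)\le T_a^k(\widetilde v)$ a.e., for all $0<a<k$.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{osc}
Assume that $0\le v\le\Lambda$ in $\Omega$, and that $v\ge1/\Lambda$ in $B_r(x_0)\subset\Omega$. For every $\theta\in(0,\frac12)$ there are $h_0,C>0$, depending only on $N,\Lambda,\theta$, such that
$$
\operatorname*{ess\,osc}_{B_{hr/2}(x_0)}v\le Ch^\theta\qquad\text{whenever }0<h\le h_0\text{ and }\omega(r)\le h .
$$
\end{lemma}
\begin{proof}
Lemma \ref{structure} applies with $k>\Lambda$, $z_k=z$ and $a<1/\Lambda$. We rescale $B_r(x_0)$ to $B_1$, without changing the values of $v$ and $z$. Then $v\in DBV(B_1)$ and $(z,Dv)=v|Dv|$ in $B_1$, and $|Dv|(B_1)\le C$ by \eqref{log}. The rescaled datum, restricted to $B_1$, satisfies $\mu(B_\rho(x))\le h\rho^{N-1}$ for all balls. By \eqref{MZ},
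\begin{equation}\label{small}
\int|g|\,d\mu\le Ch\int|Dg|\qquad\text{for $g\in BV$ with compact support in }B_1 .
\end{equation}

\smallskip
{\bf Step 1.} Fix $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. For $e\in\R^N$ with $|e|\le2h$ let $\Phi(x)=x+\eta(x)e$. If $h_0$ is small, $\Phi$ is a diffeomorphism of $B_1$, and (\cite[Theorem 3.16]{AFP})
\begin{equation}\label{change}
(1-Ch)|Dg|\le\Phi_\#|D(g\circ\Phi)|\le(1+Ch)|Dg|\qquad\text{for }g\in BV(B_1).
\end{equation}
Set
$$
X=v\circ\Phi,\qquad Y=v,\qquad\tau=(X/Y-1)_+,\qquad\lambda=|DX|+|DY| .
$$
Then $\lambda(B_1)\le C$, and $\tau$ is bounded and vanishes outside $B_{3/4}$. Let $q>2$, to be fixed later. In \eqref{pair} choose $\psi(s)=s$ and $\beta_1(s)=(s-1)_+^{q-1}$. At $(X,Y)$ we have $W=Y\tau^q/q$ and $|\partial_1\phi_1|+|\partial_2\phi_1|\le C\tau^{q-2}$.

Let $\zeta=v\circ\Phi^{-1}$. We test the equation with $\phi_1(v,\zeta)$, which has compact support in $B_1$. Arguing as for \eqref{sub} and using \eqref{small},
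$$
\int v\,\partial_1\phi_1(v,\zeta)|Dv|+\int v\,\partial_2\phi_1(v,\zeta)|D\zeta|\le Ch\int|D\phi_1(v,\zeta)| .
$$
Composition with $\Phi$ turns $(v,\zeta)$ into $(X,Y)$. By \eqref{change},
$$
\int X\partial_1\phi_1|DX|+\int X\partial_2\phi_1|DY|\le Ch\int\tau^{q-2}\,d\lambda .
$$
Next we test the equation with $\phi_2(X,Y)$. Since $\mu\ge0$, we get as for \eqref{sup}
$$
0\le\int Y\partial_1\phi_2|DX|+\int Y\partial_2\phi_2|DY| .
$$
Subtracting and using \eqref{ident}, we find $\int\tau^q|DX|\le Ch\int\tau^{q-2}d\lambda$. The last display also holds with $\tau^{q+1}$ in place of $\phi_2$, and then it reads $\int\tau^q\frac XY|DY|\le\int\tau^q|DX|$. Together with H\"older's inequality, these bounds give
$$
\int\tau^q\,d\lambda\le Ch\int\tau^{q-2}\,d\lambda\le Ch\Big(\int\tau^q\,d\lambda\Big)^{1-2/q}.
$$
By Poincar\'e's inequality, $\int\tau^{q+1}dx\le C\int|D\tau^{q+1}|\le C\int\tau^qd\lambda\le Ch^{q/2}$. In particular $\int_{B_{1/2}}(v(x+e)-v(x))_+^{q+1}dx\le Ch^{q/2}$. Integrating in $e$,
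\begin{equation}\label{double}
\int_{B_h}\int_{B_h}(v(y)-v(x))_+^{q+1}\,dx\,dy\le Ch^{N+q/2}.
\end{equation}

\smallskip
{\bf Step 2.} Let $t<s$ lie strictly between the essential infimum and supremum of $v$ in $B_{h/2}$, with $s$ satisfying \eqref{calibset}. For Lipschitz $\varphi\ge0$ with compact support in $B_1$, \eqref{calibset} and \eqref{small} give
$$
\frac1\Lambda\int\varphi|D\chi_{E_s}|\le\int\varphi\chi_{E_s}^*\,d\mu-\int_{E_s}z\cdot\nabla\varphi\le Ch\int\varphi|D\chi_{E_s}|+C\int_{E_s}|\nabla\varphi| .
$$
For small $h_0$ the first term on the right is absorbed, and Lemma \ref{density} applies to $E_s$. It applies to $\{v\le t\}$ by \eqref{super}. Both sets have points of density $1$ in $B_{h/2}$, so both meet $B_h$ in measure at least $ch^N$. Now \eqref{double} yields $(s-t)^{q+1}\le Ch^{q/2-N}$. It remains to fix $q$ so large that $(q/2-N)/(q+1)\ge\theta$.
\end{proof}

We can now collect the previous results.

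\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{exist}, and nonnegativity was shown at the beginning of this section. Item (i) follows from Lemma \ref{structure} and the chain rule, since $T_a^k(u)=(T_{a^m}^{k^m}(v))^{1/m}$.

The upper bound in (ii) is Lemma \ref{upper}. If $x$ is a Lebesgue point and $B_{4r}(x)\subset\Omega$, a cut-off function in \eqref{eq} and Lemma \ref{lower} give
$$
\mu(B_r(x))\le\frac1r\int_{B_{2r}(x)}v\le Cr^{N-1}v(x),
$$
which is the lower bound. If $B_{5r}(x_0)\subset\Omega$, Lemma \ref{lower} also gives $\fint_{B_r(x_0)}v\le Cv(x)$ for a.e.\ $x\in B_r(x_0)$. So in each such ball $v$ either vanishes or is bounded away from zero. As $\Omega$ is connected, the first case forces $v=0$ in $\Omega$, and hence $\mu=0$.

If $M_1\mu$ is bounded, so is $u$ by (ii). Conversely, let $u$ be bounded. Then \eqref{green} with a cut-off function gives, for every ball,
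$$
\mu(B_r(x))\le\|z\|_\infty\big(r^{-1}|B_{2r}|+\HH(\partial\Omega\cap B_{2r}(x))\big)\le Cr^{N-1}.
$$
This proves (iii). Item (iv) is Lemma \ref{comparison}.

Finally, let $\omega(r)\to0$. We may assume $\mu\ne0$. Then $M_1\mu$ is bounded, so by (ii) $v$ is bounded and locally bounded away from zero. By Lemma \ref{osc}, the essential oscillation of $v$ on $B_\rho(x_0)$ tends to zero with $\rho$, locally uniformly in $x_0$. Hence $v$ has a continuous representative. If $\omega(r)\le Kr^\alpha$, the choice $h=Kr^\alpha$ bounds this oscillation by $C\rho^{\theta\alpha/(1+\alpha)}$, for any $\theta<\frac12$. Both properties pass to $u=v^{1/m}$, and (v) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corp}]
Apply Lemma \ref{exist} with $f_n'=f$, $f_n''=0$ and any sequence $p_n\to1^+$. By (iv), the limit does not depend on the subsequence.
\end{proof}

\section{The problem with a sign-changing datum}\label{s6}

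For data of any sign we have the following result.

\begin{theorem}\label{signed}
Let $m>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{prob} has a solution for every $\mu\in\mathcal M(\Omega)$, and every solution satisfies $(u_\pm)^m\le C_0M_1\mu_\pm$ a.e.
\item[(ii)] Let $\mu=f\in L^1(\Omega)$ with $M_1|f|$ bounded, for instance $f\in L^{N,\infty}(\Omega)$. Then every solution is bounded and satisfies \eqref{B2}. Moreover $|u|\in DTBV(\Omega)$, and
\begin{equation}\label{norm}
\|u\|_{L^\infty(\Omega)}^m=\sup\Big\{\frac1{P(F)}\Big|\int_Ff\Big|:\ F\subset\Omega,\ 0<P(F)<\infty\Big\}.
\end{equation}
\item[(iii)] In every $\Omega$ there is a datum $f\in L^\infty(\Omega)$ for which no solution belongs to $DTBV(\Omega)$. For this datum there is no solution in the sense of \cite[Definition 6.1]{BOPS}.
\end{enumerate}
\end{theorem}

The proof is divided into three lemmas. The first one compares the two notions of solution.

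\begin{lemma}\label{converse}
Let $\mu=f\in L^1(\Omega)$. Assume that $u\in DTBV(\Omega)$ is bounded, $\|w\|_\infty\le1$, and $z=|u|^mw$ satisfies \eqref{eq}, \eqref{B1} and \eqref{B2}. Then $u$ is a solution in the sense of Definition \ref{def}.
\end{lemma}
\begin{proof}
By symmetry we prove \eqref{level} with the upper sign. Given $t>0$, choose $a$ as in \eqref{B1} with $a^m<t$, and let $g=T_a^\infty(u)^m$. By Lemma \ref{chain}, $(z,Dg)=g|Dg|$. Let $h\in C^1(\R;[0,1])$ be nondecreasing and zero on $(-\infty,t]$, so that $h(g)=h(v)$. By \eqref{green} and \eqref{B2},
\begin{align*}
\int_\Omega f_+\varphi\ge\int_\Omega fh(g)\varphi&=\int_\Omega\varphi\,g\,|Dh(g)|+\int_{\partial\Omega}\varphi\,g\,h(g)\,d\HH+\int_\Omega h(g)\,z\cdot\nabla\varphi\\
&\ge t\int_{\R^N}\varphi|Dh(v)|+\int_\Omega h(v)\,z\cdot\nabla\varphi .
\end{align*}
Let $h\uparrow\chi_{(t,\infty)}$ and use lower semicontinuity.
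\end{proof}

\begin{lemma}\label{bounded}
Let $u$ be a bounded solution with datum $f\in L^1(\Omega)$. Then \eqref{B2} and \eqref{norm} hold, $|u|\in DTBV(\Omega)$, and
\begin{equation}\label{perim}
tP(\{\pm v>t\})\le\pm\int_{\{\pm v>t\}}f\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $F\subset\Omega$ have finite perimeter. By \eqref{green}, $\dive(z\chi_F)=-f\chi_F+\lambda_F$ in $\R^N$, where
$$
\lambda_F=(z,D\chi_F)-\chi_F[z,\nu]\HH\res\partial\Omega,\qquad|\lambda_F|\le\|v\|_\infty|D\chi_F|,\qquad\lambda_F(\R^N)=\int_Ff .
$$
In particular $|\int_Ff|\le\|v\|_\infty P(F)$. Taking the singular parts with respect to Lebesgue measure in \eqref{level}, we get
\begin{equation}\label{sing}
\pm\lambda_{\{\pm v>t\}}\ge t|D\chi_{\{\pm v>t\}}| .
\end{equation}
This gives \eqref{perim}, and \eqref{norm} follows.

By the coarea formula, $T_a^\infty(\pm v)$ and $g=\max(|v|,a)$ are in $BV(\Omega)$ for all $a>0$, and $|z|\le g$. On $\partial\Omega\cap\{\pm v>t\}$, \eqref{sing} reads $\mp[z,\nu]\ge t$. Together with \eqref{tracebound}, this proves \eqref{B2}.

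Let $t>a$ and $\Sigma=\{x\in J_g:g^-<t<g^+\}$. At $\HH$-a.e.\ point of $\Sigma$ one of the functions $\chi_{\{\pm v>t\}}$ jumps from $0$ to $1$. Hence $|z^+|\ge t$ on $\Sigma$, by \eqref{sing} and \eqref{jump}. But $z^+=z^-$ because $\dive z\in L^1(\Omega)$, and $|z^-|\le g^-<t$. So $\HH(\Sigma)=0$. Therefore $g\in DBV(\Omega)$ for all $a>0$, that is, $|u|\in DTBV(\Omega)$.
\end{proof}

We now construct the datum in (iii). After a translation and a dilation, assume $B_3\subset\Omega$. Let
$$
S=\{x:x_N=0,\ |x|\le1\},\quad d_\pm=\dist(\cdot,S\pm e_N),\quad Q_\pm=\{d_\pm<1\},\quad f_\pm=\chi_{Q_\pm}\Delta(d_\pm^2/2).
$$
The sets $Q_\pm$ are convex and disjoint, and both boundaries contain the disc $S$. The functions $d_\pm^2/2$ are convex with $1$-Lipschitz gradient, and their second derivative in $x_N$ equals $1$. Thus $1\le f_\pm\le N$ on $Q_\pm$.

\begin{lemma}\label{counter}
Every solution with datum $f=f_+-f_-$ equals $1$ a.e.\ in $Q_+$ and $-1$ a.e.\ in $Q_-$.
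\end{lemma}
\begin{proof}
Intersecting with a convex set does not increase the perimeter. So, by the divergence theorem, every $F\subset\Omega$ of finite perimeter satisfies
\begin{equation}\label{chainineq}
\int_Ff_\pm\le\int_{\partial^*(F\cap Q_\pm)}d_\pm\,d\HH\le P(F\cap Q_\pm)\le P(F).
\end{equation}
Moreover $\int f_\pm=P(Q_\pm)=:\Pi$. The solution is bounded by Lemma \ref{upper}, and so $|v|\le1$ by \eqref{norm}.

Let $A_\pm=\{v=\pm1\}$. Letting $t\uparrow1$ in \eqref{perim}, we get
$$
P(A_\pm)\le\int_{A_\pm}f_\pm-\int_{A_\pm}f_\mp .
$$
Hence $|A_\pm\cap Q_\mp|=0$, and equality holds throughout \eqref{chainineq} for $F=A_\pm$. As $d_+<1$ in $Q_+$, the set $A_+$ has no perimeter inside $Q_+$. Thus $A_+\cap Q_+$ is either null or of full measure in $Q_+$.

Suppose that it is null. For $0<t<1$ let $F_t=Q_+\cap\{|v|\le t\}$. Then $|F_t|\to|Q_+|$ as $t\uparrow1$. In $Q_+$ we have $|z|\le1-(1-t)\chi_{F_t}$. So \eqref{green} and \eqref{tracebound}, applied in $Q_+$, give
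$$
\Pi=\int_{Q_+}f=-\int_{\partial Q_+}[z,\nu]\,d\HH\le\Pi-(1-t)\int_{\partial Q_+}\chi_{F_t}\,d\HH .
$$
Therefore the inner trace of $\chi_{F_t}$ on $\partial Q_+$ vanishes. Using convexity and \eqref{perim},
$$
\Pi+P(F_t)=P(Q_+\setminus F_t)\le P(\{v>t\})+P(\{v<-t\})\le\frac1t\Big(\int_{\{v>t\}}f_++\Pi\Big).
$$
The right-hand side tends to $\Pi$ as $t\uparrow1$. So $P(F_t)\to0$, which contradicts the isoperimetric inequality. Hence $v=1$ in $Q_+$. The argument for $Q_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
Item (i) is given by Lemmas \ref{exist} and \ref{upper}. Item (ii) follows from (i) and Lemma \ref{bounded}. For the datum of Lemma \ref{counter}, $T_a^\infty(u)$ jumps across $S$ for every solution $u$ and every $a\in(0,1)$. Together with Lemma \ref{converse}, this proves (iii).
\end{proof}

\begin{remark}
The proof of \cite[Lemma 6.8]{BOPS} repeats the argument given there for nonnegative solutions. That argument bounds the normal trace of $z$ on a jump by the smaller of the two traces of $T_a^\infty(u)^m$. This relies on $|z|\le T_a^\infty(u)^m$, which can fail where $u<-a$. The results of \cite{BOPS} for nonnegative data are not affected.
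\end{remark}

\section{Some explicit examples}\label{s7}

The first example shows that the summability exponents in Remark \ref{summ} cannot be raised.

\begin{example}
Let $\Omega=B_1$, $1\le b\le N$, $u^m=|x|^{1-b}$ and $w=-x/|x|$. The level sets are balls, and \eqref{level} follows from the divergence theorem. The datum is $(N-b)|x|^{-b}$ if $b<N$, and $N|B_1|\delta_0$ if $b=N$. For $1<q<N$, the datum is in $L^q(\Omega)$ exactly when $u^m\in L^{\frac{Nq}{N-q}}(\Omega)$. For $b=N$ we have $u^m\notin L^{1^*}(\Omega)$.
\end{example}

Next, continuity may fail if $L^N(\Omega)$ is replaced by $L^{N,\infty}(\Omega)$.

\begin{example}
Let $\Omega=B_2$, $0<\delta<\frac14$, $x_j=2^{-j}e_1$ and $r_j=\delta2^{-j}$. Consider
$$
f=\sum_{j\ge1}r_j^{-1}\chi_{B_{r_j}(x_j)}\in L^{N,\infty}(\Omega).
$$
The lower bound in \eqref{twosided}, with $r=2r_j$, gives $u^m\ge c_N$ on every $B_{r_j}(x_j)$. If $x\cdot e_1<0$, then $B_r(x)$ meets $B_{r_j}(x_j)$ only when $2^{-j}<2r$. Hence $u^m\le C_0M_1f\le C_N\delta^{N-1}$ on $\{x\cdot e_1<0\}$. For small $\delta$, no representative of $u$ is continuous at the origin.
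\end{example}

Finally, uniqueness may fail without the sign condition, even for Lipschitz solutions.

\begin{example}
Let $\Omega=B_2$. Put $z=x$ for $|x|\le1$ and $z=(3-2|x|)\,x/|x|$ for $1<|x|<2$, and let $f=-\dive z\in L^\infty(\Omega)$. For any $c\in(0,1]$, the function $v=T_c^1(|x|)$ satisfies $|z|\le v$ and $z\cdot\nabla v=v|\nabla v|$ in $\Omega$, and $z\cdot\nu=-v$ on $\partial\Omega$. By Lemma \ref{converse}, all the functions $u=v^{1/m}$ solve \eqref{prob} with the same datum $f$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ACM} L. Ambrosio, G. Crippa, S. Maniglia, Traces and fine properties of a $BD$ class of vector fields and applications, Ann. Fac. Sci. Toulouse Math. 14, 527--561, (2005)
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, (2000)
\bibitem{A} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135, 293--318, (1983)
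\bibitem{Bal} F. Balducci, Existence of solutions for $1$-Laplacian problems with singular first order terms, arXiv:2502.03050
\bibitem{BOPS} F. Balducci, F. Oliva, F. Petitta, M. F. Stapenhorst, Existence and regularity of solutions for the elliptic nonlinear transparent media equation, arXiv:2407.19948
\bibitem{BE} H. Bueno, G. Ercole, Solutions of the Cheeger problem via torsion functions, arXiv:1011.3070
\bibitem{CMS} E. Cabezas-Rivas, S. Moll, M. Solera, Weak solutions of anisotropic (and crystalline) inverse mean curvature flow as limits of $p$-capacitary potentials, J. Funct. Anal. 287, (2024)
\bibitem{CF} G.-Q. Chen, H. Frid, Divergence-measure fields and hyperbolic conservation laws, Arch. Ration. Mech. Anal. 147, 89--118, (1999)
\bibitem{CL} W.-C. Chen, C.-K. Lien, Local regularity and $p$-harmonic approximation for weak inverse mean curvature flow, arXiv:2611.10533
\bibitem{CT} M. Cicalese, C. Trombetti, Asymptotic behaviour of solutions to $p$-Laplacian equation, Asymptot. Anal. 35, 27--40, (2003)
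\bibitem{CDC} G. Crasta, V. De Cicco, Anzellotti's pairing theory and the Gauss--Green theorem, Adv. Math. 343, 935--970, (2019)
\bibitem{GOP} D. Giachetti, F. Oliva, F. Petitta, $1$-Laplacian type problems with strongly singular nonlinearities and gradient terms, Commun. Contemp. Math. 24, 2150081, (2022)
\bibitem{GMP} L. Giacomelli, S. Moll, F. Petitta, Nonlinear diffusion in transparent media: the resolvent equation, Adv. Calc. Var. 11, 405--432, (2018)
\bibitem{Giu} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, (2003)
\bibitem{HI} G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, J. Differential Geom. 59, 353--437, (2001)
\bibitem{K} B. Kawohl, On a family of torsional creep problems, J. Reine Angew. Math. 410, 1--22, (1990)
\bibitem{KKT} T. Kilpel\"ainen, T. Kuusi, A. Tuhola-Kujanp\"a\"a, Superharmonic functions are locally renormalized solutions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28, 775--795, (2011)
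\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172, 137--161, (1994)
\bibitem{LS} M. Latorre, S. Segura de Le\'on, Existence and comparison results for an elliptic equation involving the $1$-Laplacian and $L^1$-data, J. Evol. Equ. 18, 1--28, (2018)
\bibitem{MOP} A. J. Mart\'inez Aparicio, F. Oliva, F. Petitta, Existence and classification of solutions for singular $1$-Laplacian equations with gradient terms, arXiv:2610.22027
\bibitem{MS} J. M. Maz\'on, S. Segura de Le\'on, The Dirichlet problem for a singular elliptic equation arising in the level set formulation of the inverse mean curvature flow, Adv. Calc. Var. 6, 123--164, (2013)
\bibitem{MST} A. Mercaldo, S. Segura de Le\'on, C. Trombetti, On the behaviour of the solutions to $p$-Laplacian equations as $p$ goes to $1$, Publ. Mat. 52, 377--411, (2008)
\bibitem{Mo} R. Moser, The inverse mean curvature flow and $p$-harmonic functions, J. Eur. Math. Soc. 9, 77--83, (2007)
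\bibitem{X} K. Xu, Inverse mean curvature flow with outer obstacle, arXiv:2405.15181
\bibitem{Z} W. P. Ziemer, Weakly Differentiable Functions, Springer, (1989)
\end{thebibliography}
\end{document}
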